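\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\title{Stability of existentially complete graphs with forbidden subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\def\C{\mathcal{C}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\st{{\rm st}}
\def\lab{{\rm lab}}
\def\Start{{\rm Start}}
\def\Step{{\rm Step}}
\def\Halt{{\rm Halt}}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that no algorithm decides, for a finite set $\C$ of finite connected graphs, whether the theory of the existentially complete $\C$-free graphs is stable. This settles a decision problem of Cherlin. The problem is $\Pi^0_1$-complete, and simplicity, NIP and ${\rm NTP}_2$ are also undecidable. We give a combinatorial criterion for instability, and deduce that the theory is stable whenever all the forbidden graphs are trees.
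\end{abstract}

\section{Introduction}
\subsection{Background}

Let $\C$ be a finite set of finite connected graphs. A graph is {\em $\C$-free} if none of its subgraphs, induced or not, is isomorphic to a member of $\C$. Cherlin, Shelah and Shi \cite{css} proved that the existentially complete $\C$-free graphs are the models of a complete first-order theory, which we call $T_\C$. For $\C=\varnothing$ this is the theory of the random graph, and for $\C=\{K_n\}$ with $n\geq 3$ it is the theory of Henson's $K_n$-free graph. These theories are unstable. If $\C$ contains a star then degrees are bounded and $T_\C$ is stable.

The theories $T_\C$ were introduced as a tool for studying universal graphs. Cherlin pointed out in \cite{cherlin05} that little was known about them from the viewpoint of stability theory. In \cite{cherlin19} he lists stability among the decision problems for such theories, the input being the finite list of forbidden graphs.

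Our main result (Theorem \ref{main}) is that this problem is unsolvable. From a counter program $P$ we compute a set $\C_P$ whose theory is stable if $P$ runs for ever, and has the tree property of the second kind if $P$ halts. So the same construction also deals with simplicity, NIP and ${\rm NTP}_2$. In the last section we show, for arbitrary $\C$, that instability always has a finite witness (Theorem \ref{criterion}). This determines the exact complexity of the problem. It also shows that $T_\C$ is stable for every non-empty set $\C$ of trees (Theorem \ref{trees}).

When {\em induced} subgraphs are forbidden, related problems are known to be undecidable by reductions from tiling: see \cite{cherlin11} for universality and \cite{braunfeld} for joint embedding. Those reductions are not directly available here, since a $\C$-free graph stays $\C$-free when any part of a coded computation is erased. The closest work known to us on the classification of the theories $T_\C$ is that of Patel \cite{patel}, who showed that a family of them do not have ${\rm SOP}_4$, and its axiomatic development by Conant \cite{conant}. We know of no earlier result on the decision problem for stability.

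The method is taken from the work of Amato, Evans and Truss \cite{aet} on descendant-homogeneous digraphs. They amalgamate over infinite descendant-closed sets, and they enlarge the base of an amalgamation problem beforehand so as to ensure a free amalgam. We do the same in a digraph of finite out-valency which can be defined in any $\C_P$-free graph. The enlargement consists of runs of $P$. If these runs never stop then they carry no information, and we can count types by counting descendant sets. If they stop, then a free choice can be made at the end of each of them.

\subsection{Notation and Terminology}

Graphs are simple and undirected, and may be uncountable. Forbidden graphs are assumed to have at least one edge. A {\em copy} of $K$ in $G$ is the image of an injective map $K\to G$ taking edges to edges. If $G_1,G_2$ induce the same graph on their common vertex set $A$, then their {\em free amalgam} over $A$ is the graph formed by the union of their vertex sets and the union of their edge sets.

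A $\C$-free graph $G$ is {\em existentially complete} if every existential sentence with parameters in $G$, which holds in some $\C$-free graph having $G$ as an induced subgraph, holds in $G$.

In a digraph, the {\em descendants} of a vertex are the vertices which can be reached from it along directed paths. As in \cite{aet}, a set is {\em descendant-closed} if it contains all descendants of its members.

We use the following standard facts about a complete theory $T$ in a countable language (see \cite{shelah}, \cite{chernikov}).
\begin{itemize}
\item $T$ is unstable if and only if there are a formula $\varphi$ and tuples $\bar a_i$ $(i\in\N)$ in a model such that $\varphi(\bar a_i,\bar a_j)\wedge\neg\varphi(\bar a_j,\bar a_i)$ holds whenever $i<j$.
\item If for some infinite $\kappa$ there are at most $\kappa$ complete $1$-types over every model of size $\kappa$, then $T$ is stable.
\item If $T$ is unstable, then it has the independence property or the strict order property. The latter means that some formula defines a strict partial order on tuples with an infinite chain. We say $T$ is NIP if it does not have the independence property.
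\item $T$ has ${\rm TP}_2$ if there are a formula $\theta(y;\bar u)$ and tuples $\bar b_{ij}$ $(i,j\in\N)$ such that, for each $i$, the formulas $\theta(y;\bar b_{ij})$ are pairwise inconsistent, while $\{\theta(y;\bar b_{if(i)}) : i\in\N\}$ is consistent for every $f:\N\to\N$. Otherwise $T$ is ${\rm NTP}_2$. Stable theories are simple and NIP, and each of these two properties implies ${\rm NTP}_2$.
\end{itemize}

\section{Model companions and counter programs}
\subsection{The Cherlin--Shelah--Shi Theorem}

We need the following result (\cite{css}, Theorem 1 and its Corollary).

\begin{theorem}\label{cssthm}
Let $\C$ be a finite set of finite connected graphs. The theory of $\C$-free graphs has a model companion $T_\C$, and $T_\C$ is complete.
\end{theorem}

Thus the models of $T_\C$ are exactly the existentially complete $\C$-free graphs, and each $\C$-free graph is an induced subgraph of a model. A model which is an induced subgraph of another model is an elementary substructure of it. Modulo $T_\C$, every formula is equivalent to an existential one.

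\subsection{The undecidability result}

A {\em program} $P$ has registers $1,\ldots,k$, which hold natural numbers. It has a finite set of states, including a starting state $q_0$ and a halting state $q_*$, and a finite set of {\em instructions} $(q,\varepsilon,j,q')$ with $\varepsilon\in\{1,-1,0\}$. Such an instruction adds $\varepsilon$ to register $j$ and changes the state from $q$ to $q'$. It applies always if $\varepsilon=1$, only when the register is positive if $\varepsilon=-1$, and only when the register is zero if $\varepsilon=0$.

No instruction begins with $q_*$. Every other state begins either a single instruction, with $\varepsilon=1$, or exactly two, with the same $j$ and with $\varepsilon=-1$ and $\varepsilon=0$. So there is a unique run starting from $q_0$ with all registers zero, and $P$ {\em halts} if this run reaches $q_*$. The set of halting programs is $\Sigma^0_1$-complete \cite{minsky}. By adding a register which is increased after each of the original steps, we may and do assume that the run never repeats a configuration.

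Fix $P$. We first describe some structures in which $P$ can run, and then code them as graphs.

\begin{definition}\rm
A {\em system} is a set partitioned into three sorts, called {\em cells}, {\em labels} and {\em nodes}, with the following data.
\begin{enumerate}
\item[(S1)] An injective partial function $s$ from cells to cells. A cell outside the image of $s$ is {\em initial}.
\item[(S2)] For each node $c$, a state $\st(c)$, a label $\lab(c)$ and cells $r_1(c),\ldots,r_k(c)$.
\item[(S3)] A partial function $\nu$ from nodes to nodes. If $\nu(c)=c'$, then $\lab(c')=\lab(c)$, and there is an instruction $(\st(c),\varepsilon,j,\st(c'))$ such that $r_j(c')=s^{\varepsilon}(r_j(c))$ and $r_i(c')=r_i(c)$ for $i\neq j$. If $\varepsilon=0$ we require $r_j(c)$ to be initial.
\item[(S4)] A partial function $\sigma(z,y)$ of an initial cell $z$ and a label $y$. Its value, when defined, is a node $c$ with $\st(c)=q_0$, $\lab(c)=y$ and $r_i(c)=z$ for all $i$.
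\item[(S5)] A partial function $\mu$ from the nodes of state $q_*$ to the labels.
\end{enumerate}
\end{definition}

Take relation symbols $\Start$, $\Halt$, and $\Step_I$ for each instruction $I$. By a {\em record} we mean an expression of one of the following forms, whose entries need not be distinct. Each record {\em asserts} the statements listed with it, and also that its entries have the sorts which these statements require.
\begin{itemize}
\item $\Start(z,y,c)$ asserts that $z$ is initial, $\sigma(z,y)=c$, $\st(c)=q_0$, $\lab(c)=y$ and $r_i(c)=z$ for all $i$.
\item $\Step_I(c,c',y,a_1,\ldots,a_k,a)$, where $I=(q,\varepsilon,j,q')$, asserts that $\nu(c)=c'$, $\st(c)=q$, $\st(c')=q'$ and $\lab(c)=\lab(c')=y$. It asserts that $r_i(c)=a_i$ for all $i$, that $r_i(c')=a_i$ for $i\neq j$, and that $r_j(c')=a=s^\varepsilon(a_j)$. If $\varepsilon=0$ it also asserts that $a_j$ is initial.
\item $\Halt(c,y,a_1,\ldots,a_k,w)$ asserts that $\mu(c)=w$, $\st(c)=q_*$, $\lab(c)=y$ and $r_i(c)=a_i$ for all $i$.
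\end{itemize}
A set of records is {\em coherent} if there is a system in which all their assertions are true.

\begin{lemma}\label{local}
A set of records is coherent if and only if every subset consisting of one record, or of two records with a common entry, is coherent. Coherence of a finite set of records is decidable.
\end{lemma}
\begin{proof}
Try to make the set of entries into a system by giving the functions just those values which are asserted. This can fail in the following ways:
\begin{itemize}
\item an entry is given two sorts;
\item one of $s,s^{-1},\st,\lab,r_i,\nu,\sigma,\mu$ is given two values at the same argument;
\item a cell is asserted both to be initial and to lie in the image of $s$;
\item a record $\Step_I$ with $\varepsilon=0$ has $a\neq a_j$.
\end{itemize}
Each failure involves one record, or two with a common entry, and shows these to be incoherent. If there is no failure then we have a system. Indeed, each record specifies the data in (S2) for all of its nodes, and the requirements in (S3)--(S5) are asserted by the records which define $\nu$, $\sigma$ and $\mu$.
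\end{proof}

To each relation symbol $R$, of arity $n_R$, assign an integer $\ell_R\geq n_R$, using different integers for different symbols. Let $K_R$ consist of a cycle of length $\ell_R$, a pendant edge at one vertex of the cycle, and a pendant path of length two at a neighbouring vertex of the cycle. Then $K_R$ is connected, has maximum degree $3$ and has no non-trivial automorphism. It contains no copy of $K_{R'}$ for $R'\neq R$. Fix a surjection $\pi_R:K_R\to\{1,\ldots,n_R\}$.

Call a vertex of a graph $G$ a {\em hub} if its degree is at least $5$. We say that $R(x_1,\ldots,x_{n_R})$ is a {\em record of $G$} if the $x_i$ are hubs and there is a copy of $K_R$ in $G$ in which the vertex corresponding to $p$ is adjacent to $x_{\pi_R(p)}$, for every $p\in K_R$. This is an existential condition. Call $G$ {\em admissible} if
\begin{enumerate}
\item[(G1)] no two hubs of $G$ are adjacent;
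\item[(G2)] the set of records of $G$ is coherent.
\end{enumerate}

The hubs and records of a subgraph are hubs and records of $G$, so subgraphs of admissible graphs are admissible. Conversely, by Lemma \ref{local}, a graph which is not admissible has a connected subgraph which is not admissible and has at most $b=2\max_R(|K_R|+6n_R)$ vertices. For (G1), take two adjacent hubs and five neighbours of each. For (G2), take the entries of one or two records, five neighbours of each entry, and the copies of the graphs $K_R$ involved.

Let $\C_P$ be the set of connected graphs on at most $b$ vertices which are not admissible, taken up to isomorphism. Then $\C_P$ is finite, it can be computed from $P$, and the $\C_P$-free graphs are precisely the admissible ones. We can now state the main theorem.

\begin{theorem}\label{main}
If $P$ does not halt then $T_{\C_P}$ is stable. If $P$ halts then $T_{\C_P}$ has ${\rm TP}_2$. Consequently, none of the properties `stable', `simple', `NIP' and `${\rm NTP}_2$' of $T_\C$ can be decided from $\C$.
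\end{theorem}

\section{Proof of the main theorem}

In this section `model' means model of $T_{\C_P}$. For admissible $G$, let $S(G)$ be the system on the entries of the records of $G$ which was built in the proof of Lemma \ref{local}. Its sorts, states and functions are definable in $G$ without parameters.

Here is the idea of the argument. We wish to determine the type of a vertex $a$ over a model $M$ from a countable set $X$ containing $a$. The set $M\cup X$ will be descendant-closed, but this is not enough for free amalgamation over it. The reason is that a cell in one of $M,X$ and a label in the other determine a node $\sigma(z,y)$, and hence a whole run, and two copies of this run would have to be identified. Following \cite{aet}, we therefore enlarge the base first, by adding all such runs. When $P$ does not halt, this can be done in only one way.

If $G$ satisfies (G1), we call the connected components of the graph induced on the non-hubs the {\em links} of $G$. A copy of $K_R$ witnessing a record consists of neighbours of hubs, so it lies within one link. Thus each record is determined by a single link and the edges from that link to hubs.

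\begin{lemma}\label{attach}
Let $G$ be admissible. Let $\mathcal R$ be a set of records, each of whose entries is either a hub of $G$ or an element outside $G$. Suppose that $\mathcal R$, together with the records of $G$, is coherent. Then $G$ is an induced subgraph of an admissible graph $G'$ whose records are those of $G$ and those in $\mathcal R$.
\end{lemma}
\begin{proof}
Adjoin each new entry as a vertex with five new pendant neighbours. For each $R(\bar x)\in\mathcal R$ adjoin a new copy of $K_R$, and join its vertex $p$ to $x_{\pi_R(p)}$. The vertices of these copies have degree at most $4$, and no non-hub of $G$ gains a neighbour. So the hubs of $G'$ are the hubs of $G$ and the new entries, and (G1) holds.

The links of $G'$ are the links of $G$, the pendant vertices and the new copies of the graphs $K_R$. A link of $G$ witnesses the same records as before, and a pendant vertex witnesses none. The only injective edge-preserving map from any $K_{R'}$ to $K_R$ is the identity of $K_R$, and each vertex of a new copy is adjacent to exactly one hub. So a new copy witnesses only the record for which it was added. Hence (G2) holds.
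\end{proof}

\begin{lemma}\label{total}
In a model $N$, the node $\sigma(z,y)$ is defined for every initial cell $z$ and label $y$, and $\nu(c)$ is defined for every node $c$ with $\st(c)\neq q_*$.
\end{lemma}
\begin{proof}
Suppose $\sigma(z,y)$ is undefined. Extend $S(N)$ by a new node $c$ with the data prescribed in (S4), and put $\sigma(z,y)=c$. In this system the assertions of $\Start(z,y,c)$ are true, as are those of the records of $N$. By Lemma \ref{attach} and existential completeness, $N$ has a record $\Start(z,y,c'')$ for some $c''$, which is a contradiction.

Suppose $\nu(c)$ is undefined. Choose an instruction $(\st(c),\varepsilon,j,q')$. If there are two, take $\varepsilon=0$ when $r_j(c)$ is initial and $\varepsilon=-1$ otherwise. If $\varepsilon=1$ and $s(r_j(c))$ is undefined, adjoin a new cell as its value; initial cells remain initial. Now adjoin a new node $c'$ with the data prescribed in (S3), put $\nu(c)=c'$, and argue as before with the corresponding $\Step$ record.
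\end{proof}

We associate a digraph with each admissible graph $G$. There is an arrow from each non-hub to each of its neighbours. There is also an arrow from each $x\in S(G)$ to each of
\[
s(x),\quad s^{-1}(x),\quad \lab(x),\quad r_i(x),\quad \nu(x),\quad \mu(x)
\]
which is defined. This digraph has finite out-valency. We call $A\subseteq G$ {\em closed} if it is descendant-closed and contains $\sigma(z,y)$ whenever this is defined and $z,y\in A$. The least closed set containing a given vertex is countable.

An {\em isomorphism} between closed sets is a bijection which preserves, in both directions, adjacency, the property of being a hub, sorts, states, and the functions $s,s^{-1},\lab,r_i,\nu,\mu,\sigma$ together with their domains.

\begin{lemma}\label{amalgam}
\begin{enumerate}
\item[{\rm (a)}] Let $G_1,G_2$ be admissible graphs with common vertex set $A$. Suppose that $A$ is closed in each, and that the identity on $A$ is an isomorphism of closed sets. Then the free amalgam $G$ of $G_1$ and $G_2$ over $A$ is admissible.
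\item[{\rm (b)}] An isomorphism between closed subsets of a model is an elementary map.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A non-hub in $A$ has all its neighbours in $A$, in both $G_1$ and $G_2$. So no non-hub of either graph gains a neighbour in $G$. It follows that the hubs of $G$ are those of $G_1$ and $G_2$, and that (G1) holds. Each link of $G$ is a link of $G_1$ or of $G_2$, with the same neighbours. Thus the records of $G$ are those of $G_1$ and those of $G_2$.

It remains to see that $S(G_1)\cup S(G_2)$ is a system in which all their assertions remain true. If a function is defined at the same argument in both systems, then the argument lies in $A$, so the two values agree. Sorts and states agree for the same reason. A cell belonging to both systems lies in $A$. So it has a preimage under $s$ in one system exactly when it has one in the other, and then the preimages are equal. Hence $s$ is injective on the union, and a cell which is initial in either system is initial in the union. All the remaining conditions are inherited.

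(b) Let $f:A\to A'$ be such an isomorphism in the model $N$. Take two disjoint copies of $N$, and identify $A$ in the first with $A'$ in the second by means of $f$. By (a), the free amalgam is admissible, so it is an induced subgraph of a model $N'$. Both copies of $N$ are elementary substructures of $N'$. Therefore $\bar a$ and $f(\bar a)$ have the same type in $N$, for every tuple $\bar a$ from $A$.
\end{proof}

\begin{lemma}\label{runs}
Suppose that $P$ does not halt, and let its configuration at time $t$ be $(q(t);n_1(t),\ldots,n_k(t))$. Let $N$ be a model, $z$ an initial cell of $N$ and $y$ a label. Then $c_t(z,y)=\nu^t(\sigma(z,y))$ is defined for all $t\in\N$. It has state $q(t)$ and label $y$, and
\[
r_i(c_t(z,y))=s^{n_i(t)}(z)\qquad(1\leq i\leq k).
\]
Both $z$ and $y$ are descendants of $c_t(z,y)$, and distinct triples $(t,z,y)$ give distinct nodes.
\end{lemma}
\begin{proof}
The case $t=0$ follows from Lemma \ref{total} and (S4). Suppose the description holds at time $t$. As $q(t)\neq q_*$, the next node is defined, by Lemma \ref{total}. The cell $s^n(z)$ is initial exactly when $n=0$. So the instruction supplied by (S3) is the one which $P$ carries out at time $t$, and the description holds at time $t+1$.

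We obtain $y$ from the node by applying $\lab$. We obtain $z$ and $n_i(t)$ by applying $r_i$, and then applying $s^{-1}$ for as long as possible. So $y$ and $z$ are descendants of the node, and the node determines $y$, $z$ and the configuration. The configuration determines $t$, because the run has no repetitions.
\end{proof}

\begin{proposition}\label{stable}
If $P$ does not halt then $T_{\C_P}$ is stable.
\end{proposition}
\begin{proof}
Let $M$ be a model of size $\kappa=2^{\aleph_0}$, and let $N$ be an elementary extension realizing every $1$-type over $M$. Then $M$ is closed in $N$, since the functions of $S(N)$ are definable and non-hubs have finite degree.

For $a\in N$ let $X_a$ be the least closed set containing $a$. Write $a\sim a'$ if there is an isomorphism $f:X_a\to X_{a'}$ which takes $a$ to $a'$, maps $X_a\cap M$ onto $X_{a'}\cap M$, and is the identity on $X_a\cap M$. The class of $a$ is determined by a countable structure in a finite language, a distinguished element, and a partial map from that structure to $M$. So there are at most $2^{\aleph_0}\cdot\kappa^{\aleph_0}=\kappa$ classes. It suffices to prove that equivalent vertices have the same type over $M$.

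Let $f$ witness $a\sim a'$. Put $X=X_a$ and $X'=X_{a'}$, and extend $f$ by the identity on $M$ to a bijection from $Y=M\cup X$ to $Y'=M\cup X'$. Both $Y$ and $Y'$ are descendant-closed. Every edge has an end which is a non-hub, so each edge within $Y$ lies within $M$ or within $X$, and likewise for $Y'$. Hence $f$ preserves adjacency. It also preserves hubs, sorts, states and the unary functions.

Call $(z,y)$ a {\em mixed pair} of $Y$ if $z\in Y$ is an initial cell, $y\in Y$ is a label, and neither $M$ nor $X$ contains both. The map $f$ preserves $\sigma$ on all other pairs, and it takes the mixed pairs of $Y$ bijectively to those of $Y'$. Put
\[
A=Y\cup\{c_t(z,y) : t\in\N,\ (z,y)\mbox{ a mixed pair of }Y\},
\]
and define $A'$ from $Y'$ in the same way.

By Lemma \ref{runs}, the displayed nodes are distinct. None of them lies in $M$ or $X$, since a closed set containing $c_t(z,y)$ contains both $z$ and $y$. The arrows leaving $c_t(z,y)$ go to $y$, to the cells $s^{n_i(t)}(z)\in Y$, and to $c_{t+1}(z,y)$. There is no arrow given by $\mu$, because $q(t)\neq q_*$. As $A$ has the same cells and labels as $Y$, it follows that $A$ is closed.

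Moreover, the displayed nodes have no neighbours in $A$. They are hubs, so such a neighbour would be a non-hub in $Y$, and all neighbours of these lie in $Y$. The same statements hold for $A'$.

Now extend $f$ by
\[
f(c_t(z,y))=c_t(f(z),f(y)).
\]
By Lemma \ref{runs} and the two preceding paragraphs, this is an isomorphism from $A$ to $A'$. By Lemma \ref{amalgam}(b) it is elementary. It fixes $M$ pointwise and takes $a$ to $a'$, as required.
\end{proof}

\begin{proposition}\label{tp2}
If $P$ halts then $T_{\C_P}$ has ${\rm TP}_2$.
\end{proposition}
\begin{proof}
Suppose $P$ halts at time $m$. Let $\theta(y;z,w)$ be the existential formula which says that there are $c_0,\ldots,c_m$ with the following records:
\begin{itemize}
\item $\Start(z,y,c_0)$;
\item for each $t<m$, a $\Step$ record with first two entries $c_t,c_{t+1}$;
\item a $\Halt$ record with first entry $c_m$ and last entry $w$.
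\end{itemize}
In an admissible graph, $\theta(y;z,w)$ implies $w=\mu(\nu^m(\sigma(z,y)))$. So if $w\neq w'$, then $\theta(y;z,w)$ and $\theta(y;z,w')$ are inconsistent.

We build a system. Its cells are $z_{i,n}$ for $i,n\in\N$, with $s(z_{i,n})=z_{i,n+1}$. Its labels are $w_j$ for $j\in\N$ and $y_f$ for $f:\N\to\N$. For each $i$ and $f$ it has nodes $c_{i,f,0},\ldots,c_{i,f,m}$, all with label $y_f$. If the configuration of $P$ at time $t$ is $(q;n_1,\ldots,n_k)$, then $c_{i,f,t}$ has state $q$ and $r_l(c_{i,f,t})=z_{i,n_l}$ for each $l$. Finally, put
\[
\sigma(z_{i,0},y_f)=c_{i,f,0},\qquad \nu(c_{i,f,t})=c_{i,f,t+1}\ \ (t<m),\qquad \mu(c_{i,f,m})=w_{f(i)}.
\]

The records describing these values form a coherent set. By Lemma \ref{attach}, applied to the empty graph, they are records of an admissible graph, and hence of a model. In this model $y_f$ satisfies $\theta(y;z_{i,0},w_{f(i)})$ for all $i$. So $\theta$ and the tuples $\bar b_{ij}=(z_{i,0},w_j)$ witness ${\rm TP}_2$.
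\end{proof}

Each of the four properties in Theorem \ref{main} follows from stability and excludes ${\rm TP}_2$. By Propositions \ref{stable} and \ref{tp2}, each of them therefore holds for $T_{\C_P}$ exactly when $P$ does not halt. This completes the proof of Theorem \ref{main}.

\section{A general criterion}
\subsection{Templates}

From now on $\C$ is any finite set of finite connected graphs, and $h\geq 2$ is a bound on their orders.

A {\em template} is a finite graph $W$ whose vertex set is partitioned as
\[
B\cup X_0\cup X_1\cup D,\qquad X_e=X\times\{e\},
\]
such that fixing $B$ and sending $(x,0)$ to $(x,1)$ gives an isomorphism from $B\cup X_0$ to $B\cup X_1$. For a linear order $I$ with at least two elements, let $W[I]$ have vertex set
\[
B\ \cup\ (X\times I)\ \cup\ (D\times\{(i,j): i<j\}).
\]
For each $i<j$, we make $B\cup(X\times\{i\})\cup(X\times\{j\})\cup(D\times\{(i,j)\})$ an induced copy of $W$, with $i$ in the role of $0$ and $j$ in the role of $1$. There are no other edges.

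Let $\omega_W(\bar b,\bar x,\bar x')$ be the existential formula saying that $\bar b,\bar x,\bar x'$ enumerate the parts $B,X_0,X_1$ of an induced copy of $W$. We call $W$ {\em one-way} if
\[
\omega_W(\bar b,\bar x,\bar x')\wedge\omega_W(\bar b,\bar x',\bar x)
\]
cannot be satisfied in a $\C$-free graph.

\begin{theorem}\label{criterion}
The theory $T_\C$ is unstable if and only if there is a one-way template $W$ such that $W[\{1,\ldots,2h\}]$ is $\C$-free.
\end{theorem}

Each vertex of $W[\Q]$ involves at most two indices. So $W[\{1,\ldots,2h\}]$ is $\C$-free if and only if $W[\Q]$ is. The theorem will follow from the next lemma, whose proof is a form of the canonical Ramsey argument of Erd\H{o}s and Rado \cite{er}.

\begin{lemma}\label{extract}
Suppose $\theta(\bar a_i,\bar a_j)$ holds for all $i<j$ in $\N$, in some model of $T_\C$. Then there is a template $W$ with $W[\Q]$ $\C$-free, and a tuple $\bar u(\bar b,\bar x)$ of variables from $\bar b\bar x$, such that modulo $T_\C$
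\[
\omega_W(\bar b,\bar x,\bar x')\quad\mbox{implies}\quad\theta(\bar u(\bar b,\bar x),\bar u(\bar b,\bar x')).
\]
\end{lemma}
\begin{proof}
We may take $\theta$ to be existential. For $i<j$, let $\bar d(i,j)$ consist of $\bar a_i\bar a_j$ followed by witnesses for the quantifiers. By Ramsey's theorem and compactness, we may assume that the indices range over $\Q$, and that the type of any finite list of these tuples depends only on the order pattern of the indices.

Let $d_p(i,j)$ be the $p$th coordinate of $\bar d(i,j)$. By indiscernibility, either every change of $i$ (keeping $i<j$) changes $d_p(i,j)$, or none does. The same holds for $j$. The {\em support} of the expression $d_p(i,j)$ is the set of those of $i,j$ on which it depends in this sense.

Suppose $d_p(i,j)=d_q(k,l)$, and let $n$ be in the support of the left side. Move $n$ slightly wherever it occurs among $i,j,k,l$, without altering the order pattern. The equation remains true and its left side changes, so $n$ is in the support of the right side. By symmetry the supports are equal. By indiscernibility again, $d_p$ and $d_q$ are then the same function of their support.

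Let $B$ be the set of values of the constant coordinates. Let $X$ be the set of distinct functions on $\Q$ given by coordinates with support of size one. Let $D$ be the set of distinct functions given by coordinates with support of size two. We have shown that the vertices $b$, $x(i)$ and $d(i,j)$, for $b\in B$, $x\in X$ and $d\in D$, are all distinct. Adjacency between them depends only on the functions and the order pattern of the indices.

So the graph induced on $B$ and the vertices $x(i)$, $x(j)$, $d(i,j)$ is a template $W$ which does not depend on the choice of $i<j$. The model contains a copy of $W[\Q]$, which is therefore $\C$-free. Each coordinate of $\bar a_i$, as a function of $i$, is constant or belongs to $X$, and this defines $\bar u$. Finally, $W$ contains the witnesses for $\theta(\bar a_i,\bar a_j)$, which gives the implication.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
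Suppose $W$ is one-way and $W[\Q]$ is $\C$-free. Embed $W[\Q]$ in a model as an induced subgraph, and let $\bar x_i$ enumerate $X\times\{i\}$. For $i<j$, the formula $\omega_W(\bar b,\bar x_i,\bar x_j)$ is true and $\omega_W(\bar b,\bar x_j,\bar x_i)$ is false. So $T_\C$ is unstable.

Conversely, suppose $\varphi$ witnesses instability. Apply Lemma \ref{extract} to $\theta(\bar v,\bar v')=\varphi(\bar v,\bar v')\wedge\neg\varphi(\bar v',\bar v)$. If the resulting template were not one-way, then $\omega_W$ would hold in both directions in some $\C$-free graph, and so in some model. Then $\theta$ would hold in both directions, which is impossible.
\end{proof}

The first assertion of the next result uses the familiar device of closing up a long chain into a cycle; compare \cite{patel}, \cite{conant}.

\begin{corollary}\label{complete}
The theory $T_\C$ is NIP if and only if it is stable. The set of those $\C$ for which this holds is $\Pi^0_1$-complete.
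\end{corollary}
\begin{proof}
For the first assertion we must exclude the strict order property. Suppose $\theta$ defines a strict partial order with an infinite chain. By compactness there is an infinite increasing chain, so we can take $W$ as in Lemma \ref{extract}. Fix $n>2h$. Form a graph from $B$, the sets $X\times\{i\}$ for $i\in\Z/n\Z$, and one copy of $D$ for each pair $(i,i+1)$, making an induced copy of $W$ for each such pair.

Any $h$ vertices of this graph avoid some index. Deleting all vertices which involve that index leaves a subgraph of $W[\Q]$. So the graph is $\C$-free. In a model containing it as an induced subgraph, $\theta$ has a directed cycle, which is a contradiction.

We can decide whether a template $W$ is one-way, by inspecting the graphs with at most $2|W|$ vertices. So by Theorem \ref{criterion}, the set of $\C$ with $T_\C$ unstable is computably enumerable. By Theorem \ref{main}, the halting problem reduces to it.
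\end{proof}

\subsection{Examples and further remarks}

Cherlin and Shelah \cite{cs} showed that if one tree is forbidden, then a countable universal graph exists only when the tree is a path or a path with one extra edge attached. For stability there is no such restriction.

\begin{theorem}\label{trees}
If $\C$ is a non-empty finite set of finite trees, then $T_\C$ is stable.
\end{theorem}
\begin{proof}
Let $W$ be a template with $W[\Q]$ $\C$-free. By Theorem \ref{criterion}, it is enough to show that $W$ is not one-way.

There is no edge between $X_0$ and $X_1$. Otherwise $W[\Q]$ would contain a complete bipartite graph with both parts infinite, and hence every finite tree. So interchanging $X_0$ and $X_1$ is an automorphism of $B\cup X_0\cup X_1$. Extend $W$ to a graph $W^+$ by adding a second copy $D'=\{d' : d\in D\}$ of $D$. It is attached to $B\cup X_0\cup X_1$ as $D$ is, but with $X_0$ and $X_1$ interchanged, and has no edges to $D$. Then $\omega_W$ holds in both directions in $W^+$. We show that every tree $T$ which is a subgraph of $W^+$ has a copy in $W[\Q]$, so that $W^+$ is $\C$-free.

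The {\em pieces} of $T$ are the components of its restrictions to $X_0$, $X_1$, $D$ and $D'$. Contracting the pieces in $T\setminus B$ gives a forest. Each edge of this forest joins a piece in $X_0$ or $X_1$ to a piece in $D$ or $D'$.

Choose disjoint dense subsets $\Q_0,\Q_1$ of $\Q$. We give each piece in $X_e$ an index in $\Q_e$. We give each piece in $D$ or $D'$ a pair $(i_0,i_1)\in\Q_0\times\Q_1$, with $i_0<i_1$ in the case of $D$ and $i_0>i_1$ in the case of $D'$. We require that any piece in $X_e$ adjacent to it has index $i_e$. This can be arranged by rooting each component of the forest and working outwards. When a piece in $D$ or $D'$ is reached, at most one of $i_0,i_1$ has been prescribed, and the other can be chosen on the correct side of it.

Now map $T$ to $W[\Q]$ as follows. Fix the vertices in $B$. Send a vertex $(x,e)$, in a piece with index $i$, to $(x,i)$. In a piece with pair $(i_0,i_1)$, send $d$ to $(d,(i_0,i_1))$ and $d'$ to $(d,(i_1,i_0))$. By construction this map takes edges to edges.

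It is also injective. Vertices of $X_0$ and $X_1$ receive indices from disjoint sets. The smaller index of the image lies in $\Q_0$ for a vertex of $D$, and in $\Q_1$ for a vertex of $D'$. Distinct vertices within any one of these four sets have images with distinct first coordinates.
\end{proof}

\begin{remark}\rm
Adler and Adler \cite{adler} proved that a subgraph-closed class of graphs is stable, as a class, exactly when it is nowhere dense. This does not govern the stability of $T_\C$. Let $\C$ consist of the six-vertex tree with two adjacent vertices of degree $3$. The graph obtained by subdividing every edge of a complete graph once is $\C$-free, so the class of $\C$-free graphs is not nowhere dense. Nevertheless $T_\C$ is stable, by Theorem \ref{trees}.
\end{remark}

\begin{remark}\rm
If no member of $\C$ is bipartite, then every bipartite graph is $\C$-free and the edge relation has the independence property. So for a single forbidden graph $C$, the theory is stable when $C$ is a tree and unstable when $C$ has an odd cycle. We have not settled the remaining case, in which $C$ is bipartite and has a cycle; it is natural to ask whether the theory is then always unstable. Our results also leave open Cherlin's corresponding decision problem for $\aleph_0$-categoricity. The theories $T_{\C_P}$ are never $\aleph_0$-categorical, because a cell can have infinitely many descendants.
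\end{remark}

\end{document}
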